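\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{\mathbb U}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\UT}{UT}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{fait}[theo]{Fact}
\newtheorem*{pb}{Problem}
\newcommand{\reptitle}{}
\newtheorem*{repinner}{\reptitle}
\newenvironment{rep}[1]{\renewcommand{\reptitle}{#1}\begin{repinner}}{\end{repinner}}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{conv}[theo]{Convention}
\newtheorem{rmq}[theo]{Remark}
\numberwithin{equation}{section}

\title{Roots and amalgams in locally nilpotent groups}
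\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By classical theorems of Mal'cev and Baumslag, a locally nilpotent group embeds
in a divisible locally nilpotent group if it is torsion-free, periodic or
finitely generated. We show that such an embedding does not exist in general:
there is a nilpotent group of class three and of cardinality $\aleph_1$ with an
element which is not a proper power in any locally nilpotent overgroup. Both the
class and the cardinality are optimal. Indeed, we prove that the embedding
exists for every group of class two, and that a single countable divisible
locally nilpotent group contains all countable locally nilpotent groups. For the
latter, we extend Higman's amalgamation criterion from finite $p$-groups to all
finitely generated nilpotent groups.
\end{abstract}

\section*{Introduction}

A group is \emph{divisible} (one also says \emph{radicable} or \emph{complete})
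if each of its elements has an $n$-th root for every $n\geq 1$. Every abelian
group lies in a divisible abelian group, and B.~H.~Neumann showed in 1943 that
every group lies in a divisible group \cite{Neumann}. The same statement for
nilpotent groups is false. By a theorem of Chernikov, the elements of finite
order of a divisible nilpotent group are central (see
\cite[\S 9.2]{Robinson2}), so such a group has no non-abelian finite subgroup.
One must therefore let the nilpotency class grow as roots are added. This leads
to \emph{locally nilpotent} groups, whose finitely generated subgroups are
nilpotent, and to the following question.

\begin{pb}
Does every locally nilpotent group embed in a divisible locally nilpotent group?
\end{pb}

The two extreme cases have long been understood. Mal'cev gave a positive answer
for torsion-free groups in 1949, by constructing the completion which bears his
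name \cite{Malcev}. Ten years later, Baumslag adjoined roots by means of wreath
products \cite{Baumslag}. This settles the periodic case, and he also obtained a
positive answer for finitely generated nilpotent groups. Further work on
adjoining roots to nilpotent groups can be found in \cite{Wiegold, MR}, and
infinite systems of equations over nilpotent groups are studied in
\cite{Mikheenko}. I know of no answer to the problem in the literature, even for
countable groups or for nilpotent ones.

The difficulty is that the two constructions do not mix. The completion kills
the torsion, whereas the wreath product of $\Z$ by a non-trivial finite cyclic
group is not nilpotent. A finitely generated nilpotent group embeds in the
product of a torsion-free nilpotent group and a finite one, so each construction
can be applied to its own factor. No such splitting is available in general.

\subsection*{Main results}

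The problem has a negative answer, and a counterexample is given by
unitriangular matrices of size four.

\begin{rep}{Theorem \ref{counterexample}}
Let $R=\prod_{n\geq1}\Z/n!\Z$. The group $\UT_4(R)$, which is nilpotent of class
three, has a subgroup $G$ of cardinality $\aleph_1$ containing an element $x$
with the following property: for every $k\geq2$, the equation $r^k=x$ has no
solution in any locally nilpotent group containing $G$.
\end{rep}

The proof is short. A root of $x$ is forced to act in a prescribed way on large
enough powers of each generator. Uncountably many generators share the same
meaning of ``large enough'', and two of them then satisfy a relation which the
root cannot preserve.

The rest of the paper shows that no counterexample has a smaller cardinality or
a smaller class. Recall that a group is \emph{verbally complete} if each of its
elements is a value of each non-trivial word. Such a group is divisible.

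\begin{rep}{Theorem \ref{universal}}
There is a countable, verbally complete, locally nilpotent group $\U$ which
contains a copy of every countable locally nilpotent group.
\end{rep}

\begin{rep}{Theorem \ref{class_two}}
Let $G$ be a locally nilpotent group, of any cardinality, having a torsion-free
normal subgroup $K$ such that the commutator subgroup of $G/K$ is periodic. Then
$G$ embeds in a divisible locally nilpotent group. In particular, this holds for
every nilpotent group of class at most two.
\end{rep}

The hypothesis of Theorem \ref{class_two} is satisfied in the three classical
cases recalled above. Theorem \ref{universal} may be compared with the result of
G\"obel, Shelah and Wallutis that there is no universal locally nilpotent group
of infinite cardinality $\lambda$ when $\lambda=\lambda^{\aleph_0}$ \cite{GSW}.
It rests on the following criterion.

\begin{rep}{Theorem \ref{amalgam}}
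Let $A$ and $B$ be finitely generated nilpotent groups with a common subgroup
$U$. They admit embeddings into a nilpotent group which agree on $U$ if and only
if they have central series with the same trace on $U$.
\end{rep}

For finite $p$-groups, this is a theorem of Higman \cite{Higman}. Amalgams of
torsion-free nilpotent groups were treated by Maier \cite{Maier86}, and Leinen
gave a version for soluble groups \cite{Leinen}. We keep Higman's induction on
the length of the series, but we replace his wreath products by semi-direct
products with injective hulls. These remain locally nilpotent whether or not the
groups have torsion. The passage from an amalgamation theorem to a countable
universal group is Fra\"iss\'e's method. Arguments of this kind were used by
Maier for locally finite $p$-groups and for torsion-free locally nilpotent
groups \cite{Maier81, Maier86, Maier87}, and recently for groups of fixed
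nilpotency class in \cite{dEMRS}.

\setcounter{tocdepth}{2}
\tableofcontents

\section{Reminders: nilpotent groups and their modules}

We write $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$. The commutator subgroup of $G$ is
$G'$, and its center is $Z(G)$.

\begin{conv}
A \emph{central series} of a group $A$ is a finite chain of subgroups
$A=A_0\supseteq\dots\supseteq A_l=1$ such that $[A_i,A]\subseteq A_{i+1}$ for
$i<l$. Repetitions are allowed, and two series with the same set of terms are
considered equal. The \emph{trace} of this series on a subgroup $U$ is the
central series $(A_i\cap U)$ of $U$.
\end{conv}

\subsection{Torsion and roots}

The following facts are standard; see \cite[Ch.~5 and 12]{Robinson}, and
\cite{Malcev} for the completion.

\begin{fait}\label{fact_LN}
In a locally nilpotent group $G$, the elements of finite order form a normal
subgroup $T(G)$, which is the direct product of its primary components, and
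$G/T(G)$ is torsion-free. If $G$ is torsion-free, then $g^k=h^k$ implies $g=h$
for $k\geq1$, and $G$ embeds in a divisible torsion-free locally nilpotent
group. The factors of the upper central series of a torsion-free nilpotent group
are torsion-free.
\end{fait}

\begin{fait}\label{fact_fg}
A finitely generated nilpotent group $H$ is finitely presented and residually
finite, and all its subgroups are finitely generated. The group $T(H)$ is
finite. Hence $H$ has a normal subgroup of finite index which meets $T(H)$
trivially.
\end{fait}

\begin{lem}\label{central_quotient}
Let $\pi$ be a set of primes, and let $H$ be a finitely generated nilpotent
group such that $H'$ is a $\pi$-group. Then $H/Z(H)$ is a finite $\pi$-group.
\end{lem}

\begin{proof}
Let $K$ be a normal subgroup of finite index with $K\cap T(H)=1$. Write
$H/K=F_1\times F_2$, where $F_1$ is a $\pi$-group and the order of $F_2$ has no
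prime factor in $\pi$. Then $H$ embeds in $F_1\times F_2\times H/T(H)$. The last
two factors are abelian, since $H'$ maps trivially to them. So the kernel of
$H\to F_1$ is central.
\end{proof}

\subsection{Injective hulls}

Let $Q$ be a finitely generated nilpotent group, and let $I$ be the augmentation
ideal of $\Z Q$. All modules are left modules. The ring $\Z Q$ is Noetherian
\cite{Hall}. A submodule is \emph{essential} if it meets every non-zero
submodule non-trivially. The next lemma is a form of the Artin--Rees property of
$I$, due to Nouaz\'e and Gabriel \cite{NG}. We include its proof.

\begin{lem}\label{AR}
Let $M$ be a finitely generated $\Z Q$-module whose submodule of invariants
$M^Q$ is essential. Then $I^nM=0$ for some $n\geq1$.
\end{lem}

\begin{proof}
We use induction on the length of a central series of $Q$ with cyclic factors,
the case $Q=1$ being trivial. Let $z$ generate the last non-trivial term. Since
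$z$ is central, $\varphi=z-1$ is an endomorphism of $M$. As $M$ is Noetherian,
there is $s\geq1$ with $\ker\varphi^s=\ker\varphi^{2s}$, so that
$\ker\varphi^s\cap\varphi^s(M)=0$. But $\ker\varphi^s$ contains the essential
submodule $M^Q$, hence $\varphi^s=0$.

The induction hypothesis applies to $\ker\varphi$, which is a finitely generated
module over $Q/\langle z\rangle$. It gives $m\geq 1$ with $I^m\ker\varphi=0$.
Each quotient $\ker\varphi^{j+1}/\ker\varphi^j$ embeds in $\ker\varphi$ by means
of $\varphi^j$. Thus $I^{ms}M=0$.
\end{proof}

\begin{cor}\label{hull}
Let $Z$ be an abelian group with the trivial action of $Q$, and let $E$ be its
injective hull as a $\Z Q$-module. Then every finitely generated submodule of
$E$ is killed by a power of $I$. Moreover, $H^i(S,E)=0$ for every subgroup $S$
of $Q$ and every $i\geq1$.
\end{cor}

\begin{proof}
The first assertion follows from Lemma \ref{AR}, because $Z$ is essential in
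$E$. Since $\Z Q$ is free over $\Z S$, induction from $S$ to $Q$ is exact.
Restriction, which is its right adjoint, therefore preserves injective modules.
This gives the second assertion.
\end{proof}

\section{A nilpotent group in which roots cannot be adjoined}

\subsection{The action of a root}

In a torsion-free nilpotent group, conjugation by an element determines
conjugation by its roots. In the presence of torsion, we keep some control on
large powers.

\begin{lem}\label{action_of_root}
Let $r$ and $y$ be elements of a locally nilpotent group, let $k\geq1$, and put
$x=r^k$. Suppose that $t=[y,x]$ commutes with $x$ and with $y$. Then there is
$m\geq1$ such that, for every multiple $n$ of $m$,
\[(y^{kn})^r=y^{kn}t^n.\]
\end{lem}

\begin{proof}
Let $H=\langle r,y\rangle$ and $T=T(H)$. We first compute in $H/T$, where roots
are unique. From $(r^t)^k=x^t=r^k$, we see that $t$ commutes with $r$. Next,
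$x^y=xt^{-1}$ and $t$ commutes with $y$, so
\[\bigl(r^{y^k}\bigr)^k=x^{y^k}=xt^{-k}=(rt^{-1})^k.\]
Hence $r^{y^k}=rt^{-1}$ in $H/T$, that is, $[y^k,r]=t$ in $H/T$. In other words,
the elements $u=(y^k)^r$ and $v=y^kt$ of $H$ are congruent modulo $T$.

Let $K$ be a normal subgroup of $H$, of finite index $m$, with $K\cap T=1$. If
$m$ divides $n$, then $u^n$ and $v^n$ lie in $K$ and are congruent modulo $T$.
They are therefore equal, which is the required formula.
\end{proof}

\subsection{The counterexample}

Let $R=\prod_{n\geq1}\Z/n!\Z$, and let $\UT_4(R)$ be the group of upper
unitriangular matrices of size four over $R$. For $i<j$ and $a\in R$, denote by
$e_{ij}(a)$ the elementary matrix with entry $a$ in position $(i,j)$. We have
\[e_{ij}(a)e_{ij}(b)=e_{ij}(a+b),\qquad [e_{ij}(a),e_{jl}(b)]=e_{il}(ab),\]
and $e_{ij}(a)$ commutes with $e_{i'j'}(b)$ when $j\neq i'$ and $j'\neq i$.

Choose a family $\mathcal S$ of $\aleph_1$ infinite sets of positive integers,
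any two of which have a finite intersection. For instance, number the vertices
of the infinite binary tree and take $\aleph_1$ of its branches. For
$S\in\mathcal S$, let $a_S\in R$ have coordinate $1$ at the indices in $S$ and
coordinate $0$ elsewhere.

\begin{lem}\label{pigeonhole}
Let $\mathcal S_0$ be an uncountable subset of $\mathcal S$, and let $j\geq1$.
There are $S,S'\in\mathcal S_0$ such that the additive order of $a_Sa_{S'}$ is
finite and divisible by $j$.
\end{lem}

\begin{proof}
Each member of $\mathcal S_0$ contains an integer at least equal to $j$. Since
$\mathcal S_0$ is uncountable, two distinct members $S$ and $S'$ contain the
same such integer. The set $S\cap S'$ is finite, and its largest element $n$
satisfies $n\geq j$. The order of $a_Sa_{S'}$ is $n!$.
\end{proof}

\begin{theo}\label{counterexample}
Let $G$ be the subgroup of $\UT_4(R)$ generated by $x=e_{34}(1)$ and by the
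elements $e_{12}(a_S)$ and $e_{23}(a_S)$, for $S\in\mathcal S$. It is nilpotent
of class three and has cardinality $\aleph_1$. For every $k\geq2$, the equation
$r^k=x$ has no solution in any locally nilpotent group containing $G$.
\end{theo}

\begin{proof}
The group $G$ is generated by $\aleph_1$ distinct elements. Its class is at most
three, and the commutator
$[[e_{12}(a_S),e_{23}(a_S)],x]=e_{14}(a_S)$ is not trivial.

Suppose that $r^k=x$ in a locally nilpotent group containing $G$, with $k\geq2$.
The element $[e_{23}(a_S),x]=e_{24}(a_S)$ commutes with $x$ and with
$e_{23}(a_S)$, while $[e_{12}(a_S),x]=1$. We can thus apply Lemma
\ref{action_of_root} both to $e_{23}(a_S)$ and to $e_{12}(a_S)$. We get an
integer $m_S\geq1$ such that, for every multiple $n$ of $m_S$,
\begin{equation}\label{forced}
e_{23}(kn\,a_S)^r=e_{23}(kn\,a_S)\,e_{24}(n\,a_S)
\qquad\text{and}\qquad
e_{12}(kn\,a_S)^r=e_{12}(kn\,a_S).
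\end{equation}
The function $S\mapsto m_S$ takes some value $m$ uncountably often. By Lemma
\ref{pigeonhole}, there are $S$ and $S'$ with $m_S=m_{S'}=m$ such that
$a_Sa_{S'}$ has a finite order $d$ divisible by $k^2m^2$. Put $n=d/(k^2m)$,
which is a multiple of $m$, and consider the elements
\[g=e_{12}(km\,a_S),\qquad h=e_{23}(kn\,a_{S'})\]
of $G$. They commute, because $[g,h]=e_{13}(d\,a_Sa_{S'})=1$. Hence $g^r$ and
$h^r$ commute too. By \eqref{forced}, we have $g^r=g$ and
$h^r=h\,e_{24}(n\,a_{S'})$. So $g$ commutes with $e_{24}(n\,a_{S'})$. However,
\[[g,e_{24}(n\,a_{S'})]=e_{14}\Bigl(\frac dk\,a_Sa_{S'}\Bigr)\neq1,\]
since $0<d/k<d$. This is a contradiction.
\end{proof}

In particular, the profinite group $\prod_n\UT_4(\Z/n!\Z)$ embeds in no
divisible locally nilpotent group, although each of its factors does.

\section{Amalgams of finitely generated nilpotent groups}

\begin{theo}\label{amalgam}
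Let $A$ and $B$ be finitely generated nilpotent groups with a common subgroup
$U$. The following are equivalent:
\begin{enumerate}
\item[\textup{(i)}] there are a nilpotent group $C$ and embeddings
$\alpha\colon A\to C$ and $\beta\colon B\to C$ which agree on $U$;
\item[\textup{(ii)}] $A$ and $B$ have central series with the same trace on $U$.
\end{enumerate}
Moreover, given two series as in \textup{(ii)}, one can choose $C$ finitely
generated, with $\alpha(A)\cap\beta(B)=\alpha(U)$, and with a central series
whose traces on $A$ and $B$ are the given ones.
\end{theo}

\begin{proof}
To get (ii) from (i), take the traces of any central series of $C$.

Conversely, suppose given two series $(A_i)$ and $(B_i)$ as in (ii). In each of
them, the terms with a given intersection with $U$ form a block of consecutive
terms. By repeating some terms, we can give corresponding blocks the same size.
Thus we may assume that the two series have the same length $l$, and that
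\[A_i\cap U=B_i\cap U=:U_i\qquad(0\leq i\leq l).\]
We prove the last assertion of the theorem for such series, by induction on $l$.
If $l=0$, all the groups are trivial. Suppose that $l\geq1$.

\medskip
\noindent\textbf{Step 1: the quotients.}
The group $\bar U=U/U_{l-1}$ is a common subgroup of $\bar A=A/A_{l-1}$ and
$\bar B=B/B_{l-1}$. These carry central series of length $l-1$, whose $i$-th
terms both meet $\bar U$ in $U_i/U_{l-1}$. By induction, we can view $\bar A$
and $\bar B$ as subgroups of a finitely generated nilpotent group $Q$, with
$\bar A\cap\bar B=\bar U$, and $Q$ has a central series $(Q_j)$ inducing their
series.

The groups $A_{l-1}$ and $B_{l-1}$ are central in $A$ and $B$ respectively.
Writing them additively, put
\[Z=(A_{l-1}\oplus B_{l-1})/\{(u,-u)\mid u\in U_{l-1}\}.\]
Both embed in $Z$, where they intersect in $U_{l-1}$. Let $Q$ act trivially on
$Z$, and let $E$ be the injective hull of the $\Z Q$-module $Z$. The groups $A$,
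$B$ and $U$ act on $E$ through $Q$.

\medskip
\noindent\textbf{Step 2: the embeddings.}
Since $A_{l-1}$ acts trivially on $E$, the inflation--restriction sequence reads
\[0\to H^1(\bar A,E)\to H^1(A,E)\to\Hom(A_{l-1},E)^{\bar A}\to H^2(\bar A,E).\]
By Corollary \ref{hull}, the restriction map in the middle is bijective. The
same holds for $B$ and for $U$.

The inclusion $A_{l-1}\subseteq Z\subseteq E$ is $\bar A$-invariant, because
$A_{l-1}$ is central and $Q$ fixes $Z$. It therefore extends to a $1$-cocycle
$d_A\colon A\to E$. Likewise, the inclusion of $B_{l-1}$ extends to a
$1$-cocycle $d_B\colon B\to E$. The restrictions of $d_A$ and $d_B$ to $U$ agree
on $U_{l-1}$, so they are cohomologous: there is $e\in E$ such that
$d_A(u)-d_B(u)=ue-e$ for all $u\in U$. Add the coboundary $b\mapsto be-e$ to
$d_B$. This does not change $d_B$ on $B_{l-1}$, and now $d_A=d_B$ on $U$. We
obtain two homomorphisms to $E\rtimes Q$ which agree on $U$:
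\[\alpha(a)=(d_A(a),\bar a),\qquad\beta(b)=(d_B(b),\bar b).\]

The kernel of $\alpha$ lies in $A_{l-1}$, on which $d_A$ is injective. So
$\alpha$ is injective, and so is $\beta$. Suppose that $\alpha(a)=\beta(b)$.
Then $\bar a=\bar b\in\bar U$. After multiplying $a$ and $b$ by the same element
of $U$, we may assume that $a\in A_{l-1}$ and $b\in B_{l-1}$. Then $a=b$ in $Z$,
whence $a\in U_{l-1}$. This shows that $\alpha(A)\cap\beta(B)=\alpha(U)$.

\medskip
\noindent\textbf{Step 3: the central series.}
Let $M$ be the submodule of $E$ generated by the values of $d_A$ and $d_B$ on
finite generating sets of $A$ and $B$. The group $C=M\rtimes Q$ is finitely
generated and contains $\alpha(A)$ and $\beta(B)$. In particular, $M$ contains
$Z$. Let $M_s$ be the submodule of elements of $M$ killed by $I^s$, where $I$ is
the augmentation ideal of $\Z Q$. By Corollary \ref{hull}, $M=M_n$ for some
$n\geq1$. Then
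\[C=M\rtimes Q_0\supseteq M\rtimes Q_1\supseteq\dots\supseteq
M=M_n\supseteq\dots\supseteq M_1\supseteq M_0=0\]
is a central series of $C$, so $C$ is nilpotent.

The preimages under $\alpha$ of the terms $M\rtimes Q_j$ run through
$A_0,\dots,A_{l-1}$, by the choice of $(Q_j)$. Since $Z\subseteq M_1$, the
preimage of $M_s$ is $A_{l-1}$ for all $s\geq1$. The preimage of $M_0$ is
trivial. Thus the trace on $A$ is the given series, and the same holds for $B$.
\end{proof}

\begin{rmq}
Finite generation cannot be dropped, even if $B$ is cyclic and $C$ is only
required to be locally nilpotent. Take for $A$ the group $G$ of Theorem
\ref{counterexample}, let $B=\langle r\rangle$ be infinite cyclic, and identify
$x$ with $r^2$. The $(3,4)$ entry shows that $\langle x\rangle\cap G'=1$. So the
lower central series of $A$ and $B$ have the same trace on $\langle x\rangle$.
\end{rmq}

\section{Countable groups}

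\subsection{Valuations}

In order to pass to increasing unions, we encode a central series by the
relation ``$h$ lies at least as deep as $g$''.

\begin{defi}
A \emph{valuation} on a group $G$ is a total preorder $\preceq$ such that:
\begin{enumerate}
\item[(V1)] for each $g\in G$, the set $\{h\in G\mid g\preceq h\}$ is a subgroup;
\item[(V2)] if $g\neq1$, then $g\prec[g,h]$ for all $h\in G$;
\item[(V3)] each finitely generated subgroup meets only finitely many
equivalence classes of $\preceq$.
\end{enumerate}
An \emph{embedding of valued groups} is an injective homomorphism $f$ such that
$g\preceq h$ if and only if $f(g)\preceq f(h)$.
\end{defi}

Condition (V2) with $h=1$ shows that $\{1\}$ is the largest class. If $G$ is
finitely generated, the subgroups in (V1) thus form a central series.
Conversely, a central series defines a valuation, for which $g\preceq h$ means
that every term containing $g$ contains $h$. So valuations on a finitely
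generated group correspond bijectively to central series, and restricting a
valuation corresponds to taking the trace. In particular, a valued group is
locally nilpotent.

The converse is a variant of Mal'cev's local theorem for central systems. Some
care in the choice of the series is needed to obtain (V3).

\begin{lem}\label{valuation_exists}
Every countable locally nilpotent group has a valuation.
\end{lem}

\begin{proof}
Write the group as an increasing union of finitely generated subgroups $G_m$.
Give $G_m$ the central series consisting of the preimage of the upper central
series of $G_m/T(G_m)$, followed by the subgroups $[T(G_m),G_m,\dots,G_m]$. Let
$\preceq_m$ be the corresponding valuation.

Let $H$ be a finitely generated subgroup, of Hirsch length $h(H)$, and suppose
that $H\subseteq G_m$. By Fact \ref{fact_LN}, each term $K$ of the trace on $H$
either has a torsion-free quotient $H/K$ or lies in $T(H)$. Distinct terms of
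the first kind have distinct Hirsch lengths. So $H$ meets at most
$h(H)+1+|T(H)|$ classes of $\preceq_m$, a bound which does not depend on $m$.

There are countably many pairs $(g,h)$ of elements of the group. By a diagonal
extraction, we may assume that the truth value of $g\preceq_m h$ is eventually
constant for each of them. Let $\preceq$ be the limit relation. Each instance of
(V1), of (V2) or of the axioms of a total preorder involves finitely many
elements, so it holds in the limit. The above bound also holds in the limit,
which gives (V3).
\end{proof}

\subsection{The universal group}

\begin{prop}\label{Fraisse}
There is a countable valued group $\U$ with the following property: if $B$ is a
finitely generated valued group and $A$ is a subgroup of $B$, then every
embedding of valued groups $A\to\U$ extends to an embedding of valued groups
$B\to\U$.
\end{prop}

\begin{proof}
We use Fra\"iss\'e's theorem \cite[Th.~7.1.2]{Hodges}. It applies to a non-empty
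class of finitely generated structures, in a countable language, which has
countably many isomorphism types, is closed under finitely generated
substructures, and has the joint embedding and amalgamation properties. It
provides a countable structure whose finitely generated substructures are, up to
isomorphism, the members of the class, and in which every isomorphism between
two of them extends to an automorphism.

Consider the class of finitely generated valued groups. It is closed under
taking subgroups. By Fact \ref{fact_fg}, each member is described by a finite
presentation and by finite generating sets for the terms of its series, so there
are countably many isomorphism types. The amalgamation property is the last
assertion of Theorem \ref{amalgam}, and joint embedding is the case $U=1$.

Let $\U$ be the resulting structure. It is a valued group, because its finitely
generated substructures are. Given $A\subseteq B$ and an embedding $A\to\U$,
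choose any embedding of $B$ in $\U$. Composing it with a suitable automorphism
of $\U$ makes it agree with the given embedding on $A$.
\end{proof}

\begin{theo}\label{universal}
The group $\U$ is countable, locally nilpotent and verbally complete. It
contains a copy of every countable locally nilpotent group.
\end{theo}

\begin{proof}
Being valued, $\U$ is locally nilpotent. Let $G$ be a countable locally
nilpotent group. Give it a valuation (Lemma \ref{valuation_exists}), and write
it as the union of finitely generated subgroups
$1=G_0\subseteq G_1\subseteq\cdots$. Proposition \ref{Fraisse} gives embeddings
of valued groups $G_m\to\U$, each extending the previous one. Their union embeds
$G$ in $\U$.

Now let $x\in\U$, and let $w$ be a non-trivial element of a free group $F$ of
finite rank. By the theorems of Magnus and Witt \cite[Ch.~5]{MKS}, the lower
central series $(\gamma_cF)$ has trivial intersection and torsion-free factors.
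So there is $c$ such that the image of $w$ in $F/\gamma_{c+1}F$ is central and
of infinite order. Let $m$ be the order of $x$, with $m=0$ if this order is
infinite, and put
\[B=(F/\gamma_{c+1}F)/\langle w^m\rangle.\]
The image $\bar w$ of $w$ generates a central subgroup $A$ of $B$, and
$\bar w\mapsto x$ is an isomorphism from $A$ to $\langle x\rangle$. Through this
isomorphism, the valuation of $\U$ gives a series of $A$. Append it to the
preimage of a central series of $B/A$. As $A$ is central, the result is a
central series of $B$, whose trace on $A$ is the series we started from. By
Proposition \ref{Fraisse}, the map $A\to\U$ extends to $B$. Since $\bar w$ is a
value of $w$ in $B$, the element $x$ is a value of $w$ in $\U$.
\end{proof}

A locally nilpotent group $G$ is \emph{existentially closed} (among locally
nilpotent groups) if every finite system of equations and inequations over $G$
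which has a solution in a locally nilpotent overgroup has a solution in $G$.

\begin{cor}
Every countable existentially closed locally nilpotent group is verbally
complete. There is an existentially closed locally nilpotent group of
cardinality $\aleph_1$ which is not divisible.
\end{cor}

\begin{proof}
The first assertion follows by embedding the group in $\U$. The class of locally
nilpotent groups is closed under subgroups and under unions of chains. So, by
the usual chain construction, each infinite member lies in an existentially
closed member of the same cardinality. Apply this to the group of Theorem
\ref{counterexample}.
\end{proof}

\section{Groups of class two}

\subsection{Groups with a periodic commutator subgroup}

Let $\mathcal P$ be the class of locally nilpotent groups whose commutator
subgroup is periodic. It is closed under quotients, finite direct products and
unions of chains. The first case of the next proof uses Baumslag's root in a
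wreath product \cite{Baumslag}. The whole wreath product need not be locally
nilpotent, so we keep only a part of it.

\begin{lem}\label{one_root}
Let $G\in\mathcal P$, let $x\in G$, and let $p$ be a prime. Then $G$ embeds in a
group $H\in\mathcal P$ in which $x$ is a $p$-th power.
\end{lem}

\begin{proof}
Write $G'=P_1\times P_2$, where $P_1$ is a $p$-group and $P_2$ has no element of
order $p$. Both factors are normal in $G$, and $G$ embeds in
$G/P_2\times G/P_1$. It is enough to treat the two quotients separately. Below,
$G_0$ ranges over the finitely generated subgroups of $G$ containing $x$.

\medskip
\noindent\textbf{Case 1: $G'$ is a $p$-group.}
Embed $G$ diagonally in the wreath product
$G\wr C_p=G^{\times p}\rtimes\langle\sigma\rangle$, where $\sigma$ permutes the
$p$ factors cyclically. The element $r=(x,1,\dots,1)\sigma$ satisfies
$r^p=(x,\dots,x)$. Put $N=(G')^{\times p}$ and $H=\langle G,N,r\rangle$. The
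diagonal is central in $(G/G')\wr C_p$, so $H/N$ is abelian. Hence
$H'\subseteq N$ is periodic.

The group $H$ is the directed union of the subgroups
$H_0=\langle G_0,N_0,r\rangle$ of $G_0\wr C_p$, where $N_0=(G_0')^{\times p}$ is
a finite normal $p$-subgroup. The diagonal copy $Z_0$ of $Z(G_0)$ is central in
$G_0\wr C_p$, and $G_0/Z_0$ is a finite $p$-group by Lemma
\ref{central_quotient}. As above, $H_0/N_0Z_0$ is abelian. It is generated by
the images of $G_0$ and of $r$, with $r^p\in G_0$, so it is a finite $p$-group.
Thus $H_0/Z_0$ is a finite $p$-group, and $H_0$ is nilpotent. This shows that
$H\in\mathcal P$.

\medskip
\noindent\textbf{Case 2: $G'$ has no element of order $p$.}
Let $\xi$ denote conjugation by $x$. By Lemma \ref{central_quotient}, the
restriction of $\xi$ to $G_0$ has a finite order prime to $p$. So it has a
unique $p$-th root in the cyclic group which it generates. By uniqueness, these
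roots are compatible as $G_0$ varies. They define an automorphism $\rho$ of $G$
such that $\rho^p=\xi$ and $\rho(x)=x$, and $\rho$ restricts to an inner
automorphism of each $G_0$.

Let $\tilde H=G\rtimes\langle r\rangle$, where $r$ has infinite order and acts
by $\rho$. It is the directed union of the groups
$G_0\rtimes\langle r\rangle\cong G_0\times\Z$, so it belongs to $\mathcal P$.
The element $r^px^{-1}$ is central in $\tilde H$, and the subgroup which it
generates meets $G$ trivially. We take $H=\tilde H/\langle r^px^{-1}\rangle$.
\end{proof}

\begin{prop}\label{periodic_derived}
Every group in $\mathcal P$ embeds in a divisible group in $\mathcal P$.
\end{prop}

\begin{proof}
Let $G\in\mathcal P$. Well-order the pairs $(x,p)$, where $x\in G$ and $p$ is
prime. Apply Lemma \ref{one_root} to each pair in turn, taking unions at limit
stages. We get a group $G^{(1)}\in\mathcal P$ containing $G$, in which every
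element of $G$ has a $p$-th root for every prime $p$. Repeating this gives a
chain $G\subseteq G^{(1)}\subseteq G^{(2)}\subseteq\cdots$, whose union is
divisible and belongs to $\mathcal P$.
\end{proof}

\subsection{The embedding theorem}

\begin{theo}\label{class_two}
Let $G$ be a locally nilpotent group having a torsion-free normal subgroup $K$
such that $(G/K)'$ is periodic. Then $G$ embeds in a divisible locally nilpotent
group. In particular, this holds for every nilpotent group of class at most two.
\end{theo}

\begin{proof}
Since $K\cap T(G)=1$, the group $G$ embeds in $G/T(G)\times G/K$. Each factor
embeds in a divisible locally nilpotent group, the first by Mal'cev's theorem
(Fact \ref{fact_LN}) and the second by Proposition \ref{periodic_derived}. The
product of these two overgroups is divisible and locally nilpotent.

Suppose now that $G$ has class at most two. Let $K$ be generated by a maximal
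$\Z$-linearly independent subset of the abelian group $G'$. Then $K$ is
torsion-free and $G'/K$ is periodic. Finally, $K$ is normal in $G$, because $G'$
is central.
\end{proof}

\end{document}
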